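\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\st}{\ : \ }
\newcommand{\wh}{\widetilde{H}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Free faces, principal minors, and\\ Vietoris-Rips complexes of hypercubes}
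\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Vietoris-Rips complex of the hypercube $\{0,1\}^n$ at scale $r<n$ has collapsibility number $2^r$, as conjectured by Shukla. It follows that $2^r-1$ is the highest degree in which this complex has homology.

The free faces come from the principal minors of symmetric matrices in characteristic $2$. The same construction gives the bound $2^r$ for words over any alphabet, for permutations under the transposition distance, and for Lagrangian subspaces in characteristic $2$.

We then use the correspondence of Bigdeli and Faridi between collapsibility and chordality to decide, over every field, which square-free components of the associated edge ideals have a linear resolution.
\end{abstract}

\section*{Introduction}

The Vietoris-Rips complex $\VR(X;r)$ of a finite metric space $X$ consists of the subsets of diameter at most $r$. Its topology is hard to describe even when $X$ is the hypercube $Q_n=\{0,1\}^n$ with the Hamming distance. Adamaszek and Adams~\cite{AA} found the homotopy type for $r\leq 2$ in 2022, and Feng~\cite{Fe} found it for $r=3$, following work of Shukla~\cite{Sh}. For general $r$, Adams and Virk~\cite{AV} gave lower bounds for the homology. The simplest classes lie in degree $2^r-1$, and arise because $\VR(Q_{r+1};r)$ is the boundary of a cross-polytope.

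Upper bounds have been harder to obtain, since the dimension of $\VR(Q_n;r)$ grows with $n$ when $r\geq 2$. In 2023 Shukla~\cite{Sh} approached them through Wegner's notion of $d$-collapsibility~\cite{We}. He proved the following statement for $r=2$ and $r=3$, and conjectured it in general.

\begin{quote}
{\bf Shukla's conjecture.} For $n\geq r+1$, the least $d$ for which $\VR(Q_n;r)$ is $d$-collapsible is $2^r$.
\end{quote}

The latest work on this problem known to us, by Selvaraja~\cite{Se} in November 2026, concerns the codimension two case and uses covers by co-chordal graphs. In a related direction, a set-pair inequality of Alon, Jin and Sudakov~\cite{AJS} implies that $\VR(Q_n;r)$ has no induced cross-polytope boundary of dimension greater than $2^r-1$. This does not bound its homology, as a flag complex can have homology in high degrees without containing a large induced cross-polytope.

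Our algebraic applications use results of Bigdeli and Faridi~\cite{BF}. They showed that the removal of free faces of bounded size is the higher-dimensional form of perfect elimination in chordal graphs, and that one such sequence of removals controls the resolution of the Stanley-Reisner ideal over all fields at once. In this paper we find such a sequence in characteristic $2$, by placing the vertices in a space of dimension $2^{r+1}$ so that the faces are the totally isotropic subsets. With this construction we:

\begin{itemize}
\item prove Shukla's conjecture for all $n$ and $r$, and extend it to every alphabet (\cref{t:main});

\item show that $\VR(Q_n;r)$ has the homotopy type of a complex of dimension $2^r-1$, and of none of smaller dimension (\cref{c:homology});

\item show that $\VR(Q_n;r)$ is $d$-chordal exactly when $d\geq 2^r$, and that its Stanley-Reisner ideal has regularity $2^r+1$ over every field (\cref{t:ideals});

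\item prove the same sharp bound for Lagrangian subspaces in characteristic $2$ and for permutations (\cref{t:lagrangian,c:permutations});

\item find the sharp bound for the collapsibility of nerves of Hamming balls (\cref{t:balls}).
\end{itemize}

Several ingredients have earlier sources. Lew~\cite{Le}, building on Matou\v{s}ek and Tancer~\cite{MT}, bounded collapsibility by means of skew set-pair inequalities, and obtained in this way the sharp bound for complexes of intersecting families. Our \cref{l:free} is a linear version of his method, and its intervals are those given by external activity in a matroid (see~\cite{Bj}). G\"o\"os, Harms, Imbach and Sokolov~\cite{GHIS} detected Hamming distance by the determinant of a generically compressed diagonal matrix. We use a symmetric form of their compression. The connection between principal minors and spinors in characteristic $2$ is also known, see van Geemen and Marrani~\cite{GM}. The relation with skew set-pair inequalities is discussed in \cref{r:skew}.

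\section{Basic definitions}

A {\bf simplicial complex} $\Gamma$ on a finite set $V$ is a family of subsets of $V$, called {\bf faces}, which is closed under taking subsets. Maximal faces are {\bf facets}, and the complex with no faces is the {\bf void complex}. For $W\subseteq V$, the {\bf induced subcomplex} $\Gamma_W$ consists of the faces contained in $W$.

\begin{Definition}[\bf $d$-collapsible complex {\cite{We}}]
A face $E$ of $\Gamma$, possibly empty, is {\bf free} if exactly one facet contains it. If $E$ is free and $|E|\leq d$, then the removal of all faces containing $E$ is an {\bf elementary $d$-collapsing}. We call $\Gamma$ {\bf $d$-collapsible} if a sequence of elementary $d$-collapsings turns it into the void complex. The faces $E$ that are used form a {\bf free sequence}. The least such $d$ is the {\bf collapsibility number} $C(\Gamma)$.
\end{Definition}

\begin{Lemma}[Wegner~\cite{We}]\label{l:wegner}
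Let $\Gamma$ be $d$-collapsible, where $d\geq 1$. Then every induced subcomplex $\Gamma_W$ is $d$-collapsible, and is homotopy equivalent to a complex of dimension less than $d$. In particular $\wh_i(\Gamma_W)=0$ for $i\geq d$, with any coefficients.
\end{Lemma}

\begin{Definition}[\bf Vietoris-Rips complex]
For a finite nonempty metric space $X$ and an integer $r\geq 0$, we set
$$\VR(X;r)=\{\sigma\subseteq X \st \dist(a,b)\leq r \mbox{ for all } a,b\in\sigma\}.$$
\end{Definition}

If $\Sigma$ is a set, called the {\bf alphabet}, then the {\bf Hamming distance} between $a,b\in\Sigma^n$ is the number of $j$ with $a_j\neq b_j$. Subsets of $\Sigma^n$ always carry this metric.

\begin{Example}\label{e:cross}
Two points of $Q_{r+1}$ are at distance greater than $r$ only if they are antipodal. The faces of $\VR(Q_{r+1};r)$ are therefore the sets with at most one point from each of the $2^r$ antipodal pairs. This is the boundary of a cross-polytope, a sphere of dimension $2^r-1$.

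If a metric space $X$ contains an isometric copy of $Q_{r+1}$, then this sphere is an induced subcomplex of $\VR(X;r)$. By \cref{l:wegner} we then have $C(\VR(X;r))\geq 2^r$.
\end{Example}

\section{Free sequences from linear algebra}

In this section we show how a map from the vertices of a complex to a vector space can produce a free sequence. Let $U$ be a vector space over a field $\kk$, and let $\varphi:V\to U$ be any map. For $\sigma\subseteq V$ we write $\spn{\sigma}$ for the span of $\varphi(\sigma)$.

\begin{Lemma}[\bf Free faces from bases]\label{l:free}
Let $\Gamma$ be a simplicial complex on $V$, and suppose that every face $\sigma$ satisfies the following conditions.
\begin{itemize}
\item[\rm(i)] If $v\in V$ and $\varphi(v)\in\spn{\sigma}$, then $\sigma\cup\{v\}\in\Gamma$.
\item[\rm(ii)] $\dim\spn{\sigma}\leq d$.
\end{itemize}
Then $\Gamma$ is $d$-collapsible.
\end{Lemma}

\begin{proof}
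Fix a total order on $V$. For $\sigma\subseteq V$ and $v\in V$, let $\sigma_{\leq v}$ and $\sigma_{<v}$ be the sets of elements of $\sigma$ which are $\leq v$ and $<v$, respectively. Define
$$b(\sigma)=\{v\in\sigma \st \varphi(v)\notin\spn{\sigma_{<v}}\}
\quad\mbox{ and }\quad
w(\sigma)=\sum_{v\in V}\dim\spn{\sigma_{\leq v}}.$$
So $b(\sigma)$ is the set of those $v$ at which $\dim\spn{\sigma_{\leq v}}$ jumps. Its elements have linearly independent images, and induction on $v$ gives
\begin{equation}\label{eq:greedy}
\spn{b(\sigma)_{\leq v}}=\spn{\sigma_{\leq v}}\quad\mbox{ for all } v\in V.
\end{equation}

Call a face $B$ \emph{independent} if $b(B)=B$. For such a face let
$$\widehat B=\{v\in V \st \varphi(v)\in\spn{B_{\leq v}}\}.$$
Then $B\subseteq\widehat B$, and $\widehat B\in\Gamma$ by repeated use of (i). For a face $\sigma\supseteq B$ the following statements are equivalent:
\begin{itemize}
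\item[(1)] $\sigma\subseteq\widehat B$;
\item[(2)] $\spn{\sigma_{\leq v}}=\spn{B_{\leq v}}$ for all $v\in V$;
\item[(3)] $w(\sigma)=w(B)$;
\item[(4)] $b(\sigma)=B$.
\end{itemize}
Indeed, (1) and (2) are equivalent by the definition of $\widehat B$. Statements (2) and (3) are equivalent because $\spn{B_{\leq v}}\subseteq\spn{\sigma_{\leq v}}$ for every $v$. If (2) holds then the jumps for $\sigma$ and for $B$ occur at the same places, which gives (4). Finally, (4) implies (2) by \cref{eq:greedy}.

For every face $\sigma$, the set $b(\sigma)$ is an independent face contained in $\sigma$. It follows that the intervals
$$[B,\widehat B]=\{\sigma \st B\subseteq\sigma\subseteq\widehat B\},\qquad B \mbox{ an independent face},$$
partition $\Gamma$, and that $w$ is constant on each of them. List the independent faces as $B_1,\ldots,B_N$ with $w(B_1)\geq\cdots\geq w(B_N)$, and put
$$\Gamma_i=\bigcup_{j\geq i}\,[B_j,\widehat B_j].$$
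Then $\Gamma_1=\Gamma$ and $\Gamma_{N+1}$ is void.

Suppose that $\sigma\in\Gamma_i$ contains $B_i$. The containment gives $w(\sigma)\geq w(B_i)$, and the choice of the list gives $w(\sigma)\leq w(B_i)$. So (3) holds, and hence $\sigma\subseteq\widehat B_i$. Therefore, if $\Gamma_i$ is a simplicial complex, then $\widehat B_i$ is its only facet containing $B_i$, and the removal of all faces containing $B_i$ leaves the simplicial complex $\Gamma_{i+1}$. By induction $B_1,\ldots,B_N$ is a free sequence. Since $|B_i|=\dim\spn{B_i}\leq d$ by (ii), the proof is complete.
\end{proof}

The conditions of \cref{l:free} hold automatically when the faces are defined by orthogonality.

\begin{Proposition}[\bf Isotropic complexes are collapsible]\label{p:isotropic}
Let $\beta$ be a nondegenerate bilinear form on a space $U$ of dimension $2d$, and let $\varphi:V\to U$ be a map. Then
$$\Gamma=\{\sigma\subseteq V \st \beta(\varphi(u),\varphi(v))=0 \mbox{ for all } u,v\in\sigma\}$$
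is $d$-collapsible.
\end{Proposition}

\begin{proof}
By bilinearity, $\sigma$ is a face if and only if $\spn{\sigma}\subseteq\spn{\sigma}^{\perp}$. This condition depends only on $\spn{\sigma}$, so condition (i) of \cref{l:free} holds. Since $\beta$ is nondegenerate, a face $\sigma$ satisfies
$$\dim\spn{\sigma}\leq\dim\spn{\sigma}^{\perp}=2d-\dim\spn{\sigma},$$
which is condition (ii).
\end{proof}

\section{Principal minors and Hamming distance}

We now construct the space $U$, in two steps. We first express the determinant of a sum of symmetric matrices as a bilinear form in $2^s$ coordinates, and then express Hamming distance through such determinants. Throughout this section $\kk$ has characteristic $2$ and $s\geq 1$.

For an $s\times s$ matrix $A$ and sets $I,J\subseteq[s]=\{1,\ldots,s\}$ of equal size, let $A_{I,J}$ be the minor with rows $I$ and columns $J$. We set $A_{\emptyset,\emptyset}=1$ and $I^c=[s]- I$.

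\begin{Definition}[\bf principal minor vector]
Let $U_s$ be the $\kk$-vector space of dimension $2^s$ whose coordinates are indexed by the subsets of $[s]$, with the bilinear form
$$\beta(p,q)=\sum_{I\subseteq[s]}p_I\,q_{I^c}.$$
The {\bf principal minor vector} of an $s\times s$ matrix $A$ is
$$\mu(A)=(A_{I,I})_{I\subseteq[s]}\in U_s.$$
\end{Definition}

The Gram matrix of $\beta$ is a permutation matrix, so $\beta$ is nondegenerate. Also $\mu(A)\neq 0$, since its coordinate at $\emptyset$ is $1$.

\begin{Lemma}\label{l:det}
If $A$ and $B$ are symmetric $s\times s$ matrices over $\kk$, then
$$\det(A+B)=\beta(\mu(A),\mu(B)).$$
\end{Lemma}

\begin{proof}
Expand $\det(A+B)$ multilinearly in the rows, and apply the Laplace expansion to each term along the rows taken from $A$. All signs are $1$ in characteristic $2$, so
\begin{equation}\label{eq:laplace}
\det(A+B)=\sum_{|I|=|J|}A_{I,J}\,B_{I^c,J^c}.
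\end{equation}
As $A$ and $B$ are symmetric, the terms indexed by $(I,J)$ and $(J,I)$ are equal. For $I\neq J$ these two terms cancel. The terms with $I=J$ add up to $\beta(\mu(A),\mu(B))$.
\end{proof}

\begin{Definition}[\bf symmetric model]
Let $X$ be a finite metric space and let $r\geq 0$ be an integer. A {\bf symmetric model} of $X$ at scale $r$ is a family $(A_x)_{x\in X}$ of symmetric $(r+1)\times(r+1)$ matrices over a field of characteristic $2$ such that, for all $x,y\in X$,
$$\det(A_x+A_y)=0\iff\dist(x,y)\leq r.$$
\end{Definition}

\begin{Proposition}\label{p:model}
If $X$ has a symmetric model at scale $r$, then $\VR(X;r)$ is $2^r$-collapsible.
\end{Proposition}

\begin{proof}
Define $\varphi:X\to U_{r+1}$ by $\varphi(x)=\mu(A_x)$. By \cref{l:det}, we have $\beta(\varphi(x),\varphi(y))=0$ if and only if $\dist(x,y)\leq r$. So $\VR(X;r)$ is the complex of \cref{p:isotropic}, with $2d=2^{r+1}$.
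\end{proof}

\begin{Lemma}\label{l:hamming}
Every finite set $X\subseteq\Sigma^n$ has a symmetric model at every scale $r$.
\end{Lemma}

\begin{proof}
Let $\kk$ be an infinite field of characteristic $2$. Only finitely many letters occur in $X$, so we may identify them with distinct elements of $\kk$. For an $(r+1)\times n$ matrix $P$ over $\kk$ and $a\in X$, put
$$A_a=P\,\diag(a_1,\ldots,a_n)\,P^{T}.$$
This matrix is symmetric, and $A_a+A_b=P\,\diag(a+b)\,P^T$. Since $a_j+b_j\neq 0$ exactly when $a_j\neq b_j$, the rank of $\diag(a+b)$ is $\dist(a,b)$.

If $\dist(a,b)\leq r$, then $A_a+A_b$ has rank at most $r$, and is singular for every $P$.

If $\dist(a,b)>r$, choose $r+1$ coordinates $j_0,\ldots,j_r$ at which $a$ and $b$ differ. When the rows of $P$ are the corresponding unit vectors,
$$\det(A_a+A_b)=\prod_{i=0}^{r}(a_{j_i}+b_{j_i})\neq 0.$$
Hence $\det(A_a+A_b)$ is a nonzero polynomial in the entries of $P$. There are finitely many such pairs $a,b$, and $\kk$ is infinite, so some $P$ makes all of these polynomials nonzero.
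\end{proof}

We can now prove the conjecture, in a stronger form.

\begin{Theorem}[\bf Shukla's conjecture holds over every alphabet]\label{t:main}
Let $\Sigma$ be a set, let $X\subseteq\Sigma^n$ be finite and nonempty, and let $r\geq 0$ be an integer.
\begin{itemize}
\item[\rm(a)] $\VR(X;r)$ is $2^r$-collapsible.
\item[\rm(b)] If $X$ contains an isometric copy of $Q_{r+1}$, then $C(\VR(X;r))=2^r$.
\item[\rm(c)] If $\Sigma$ is finite, $|\Sigma|\geq 2$ and $n\geq r+1$, then $C(\VR(\Sigma^n;r))=2^r$. In particular
$$C(\VR(Q_n;r))=2^r\quad\mbox{ for all } n\geq r+1.$$
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Follows from \cref{l:hamming} and \cref{p:model}.

(b) Follows from Part~(a) and \cref{e:cross}.

(c) Name two of the letters $0$ and $1$. Then $\{0,1\}^{r+1}\times\{0\}^{n-r-1}$ is an isometric copy of $Q_{r+1}$, and Part~(b) applies.
\end{proof}

\begin{Example}
Let $\Sigma=\{0,1,\alpha\}\subseteq\mathbb{F}_4$, $n=2$ and $r=1$. The facets of $\VR(\Sigma^2;1)$ are the three rows and three columns of a $3\times 3$ grid. We can take $P$ to be the identity matrix, so that
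$$\varphi(a)=(1,a_1,a_2,a_1a_2)\quad\mbox{ and }\quad\beta(\varphi(a),\varphi(b))=(a_1+b_1)(a_2+b_2).$$
Each facet $\{v_1<v_2<v_3\}$ spans a plane. The free sequence of \cref{l:free} uses $\{v_1,v_2\}$ to remove the triangle, and later removes $\{v_1,v_3\}$ and $\{v_2,v_3\}$, each of which has by then become a facet.
\end{Example}

\begin{Corollary}[\bf The top degree of homology]\label{c:homology}
Let $\Sigma$ be finite with $|\Sigma|\geq 2$, let $n\geq r+1$, and let $\Gamma=\VR(\Sigma^n;r)$. Then $\Gamma$ is homotopy equivalent to a complex of dimension $2^r-1$. Moreover $\wh_i(\Gamma;\mathbb{Z})=0$ for $i\geq 2^r$, and $\wh_{2^r-1}(\Gamma;\mathbb{Z})$ is free abelian and nonzero.
\end{Corollary}

\begin{proof}
By \cref{t:main} and \cref{l:wegner}, $\Gamma$ is homotopy equivalent to a complex of dimension at most $2^r-1$. This gives the vanishing and the freeness.

The nonvanishing is known for hypercubes~\cite{AV}, and we recall the argument. Let $W=\{0,1\}^{r+1}\times\{0\}^{n-r-1}$. Define a map $\Sigma^n\to W$ by keeping each letter $1$ in the first $r+1$ positions, and replacing every other entry by $0$. This map fixes $W$ and does not increase distances. So the sphere $\Gamma_W$ of \cref{e:cross} is a retract of $\Gamma$, and its homology injects into that of $\Gamma$.
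\end{proof}

\section{Applications to monomial ideals}

We next translate the free sequence into a statement about resolutions. The field $K$ in this section is arbitrary, and is unrelated to $\kk$.

Let $\Gamma$ be a simplicial complex on $V$. Its {\bf Stanley-Reisner ideal} $I=\N(\Gamma)$ in $K[x_v \st v\in V]$ is generated by the square-free monomials whose supports are not faces. We write $I_{[j]}$ for the ideal generated by the square-free monomials of degree $j$ in $I$, and regard the zero ideal as having a linear resolution. Hochster's formula~\cite{Ho} states that
\begin{equation}\label{eq:hochster}
\beta_{i,i+j}(I)=\sum_{|W|=i+j}\dim_K\wh_{j-2}(\Gamma_W;K).
\end{equation}
The {\bf regularity} $\reg(I)$ is the largest $j$ for which some $\beta_{i,i+j}(I)$ is nonzero.

\begin{Definition}[\bf $d$-closure and $d$-chordal complex {\cite{BF}}]
Let $d\geq 1$. The {\bf $d$-closure} $\Delta_d(\Gamma)$ consists of those subsets of $V$ all of whose $(d+1)$-element subsets belong to $\Gamma$. Its Stanley-Reisner ideal is $I_{[d+1]}$. We call $\Gamma$ {\bf $d$-chordal} if $\Delta_d(\Gamma)$ can be reduced to the complex of all sets of size at most $d$ by repeatedly choosing a free face of size $d$ and deleting the faces which strictly contain it.
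\end{Definition}

\begin{Theorem}[Bigdeli-Faridi~\cite{BF}, Proposition~3.10(a) and Theorem~4.6(a)]\label{t:BF}
Let $d\geq 1$ and $I=\N(\Gamma)\neq 0$.
\begin{itemize}
\item[\rm(a)] If $\Gamma$ is $d$-collapsible, then it is $t$-chordal for all $t\geq d$.
\item[\rm(b)] If $\Gamma$ is $d$-chordal, then $I_{[d+1]}$ has a linear resolution over every field.
\end{itemize}
\end{Theorem}

The Stanley-Reisner ideal of $\VR(X;r)$ is the edge ideal
$$I(X;r)=(x_ax_b \st a,b\in X,\ \dist(a,b)>r).$$

\begin{Theorem}[\bf The threshold for chordality]\label{t:ideals}
Suppose that $X$ has a symmetric model at scale $r$ and contains an isometric copy of $Q_{r+1}$. For example, let $X=Q_n$ with $n\geq r+1$. Let $\Gamma=\VR(X;r)$ and $I=I(X;r)$. Then $\reg(I)=2^r+1$ over every field, and for $d\geq 1$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $d\geq 2^r$;
\item[\rm(ii)] $\Gamma$ is $d$-chordal;
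\item[\rm(iii)] $I_{[d+1]}$ has a linear resolution over every field;
\item[\rm(iv)] $I_{[d+1]}$ has a linear resolution over some field.
\end{itemize}
\end{Theorem}

\begin{proof}
By \cref{p:model}, $\Gamma$ is $2^r$-collapsible. So \cref{l:wegner} and \cref{eq:hochster} give $\reg(I)\leq 2^r+1$. Let $W\subseteq X$ be a copy of $Q_{r+1}$. Then $\Gamma_W$ is a sphere of dimension $2^r-1$, which gives equality.

The implications (i)$\implies$(ii)$\implies$(iii) follow from \cref{t:BF}, and (iii)$\implies$(iv) is clear.

For (iv)$\implies$(i), suppose that $d<2^r$. The minimal nonfaces of $\Gamma$ have two elements, so $\Delta_d(\Gamma)$ is the union of $\Gamma$ with the sets of size at most $d$. Thus $\Delta_d(\Gamma)_W$ has dimension $2^r-1$ and contains the sphere $\Gamma_W$. It therefore has nonzero homology in degree $2^r-1$ over every field. By \cref{eq:hochster}, some $\beta_{i,i+j}(I_{[d+1]})$ with $j=2^r+1>d+1$ is nonzero, and the resolution is not linear.
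\end{proof}

\section{More collapsible complexes}

Symmetric models exist for metric spaces other than sets of words. We give a general source of them, and then apply the principal minor vectors to nerves.

\subsection{Lagrangian subspaces and permutations}

Let $\kk$ have characteristic $2$, and give $\kk^m\oplus\kk^m$ the nondegenerate alternating form
$$\omega((x,y),(x',y'))=x\cdot y'+y\cdot x'.$$
Every space of dimension $2m$ with a nondegenerate alternating form is isomorphic to this one. A subspace $L$ is {\bf Lagrangian} if $L=L^{\perp}$. The distance between two Lagrangian subspaces is
$$\dist(L,L')=m-\dim(L\cap L').$$
This is the graph metric of the symplectic dual polar graph. The graph $L_A=\{(x,Ax)\st x\in\kk^m\}$ of a matrix $A$ is Lagrangian exactly when $A$ is symmetric, and
\begin{equation}\label{eq:rank}
\dist(L_A,L_B)=\rank(A+B).
\end{equation}

\begin{Theorem}[\bf Lagrangian subspaces in characteristic $2$]\label{t:lagrangian}
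Every finite nonempty set $X$ of Lagrangian subspaces has a symmetric model at every scale $r$. Hence $\VR(X;r)$ is $2^r$-collapsible. If $\kk$ is finite, $m\geq r+1$ and $X$ is the set of all Lagrangian subspaces, then $C(\VR(X;r))=2^r$.
\end{Theorem}

\begin{proof}
If $m\leq r$, then all distances are at most $r$ and we can take zero matrices. So let $m\geq r+1$. Extension of scalars does not change distances, so to construct the model we may assume that $\kk$ is algebraically closed. The symplectic group $G=\mathrm{Sp}_{2m}(\kk)$ is then an irreducible variety.

We first recall that $G$ acts transitively on ordered pairs $(L,L')$ at a given distance $\delta$. Choose a basis $e_1,\ldots,e_m$ of $L$ whose last $m-\delta$ vectors span $L\cap L'$. The form $\omega$ induces a perfect pairing between $L/(L\cap L')$ and $L'/(L\cap L')$. So there are $f_1,\ldots,f_\delta\in L'$ such that $\omega(e_i,f_j)$ is $1$ for $i=j$ and $0$ otherwise. These vectors extend to a symplectic basis $e_1,\ldots,e_m,f_1,\ldots,f_m$, in which $L'$ is spanned by $f_1,\ldots,f_\delta,e_{\delta+1},\ldots,e_m$. This description depends only on $\delta$, which proves transitivity.

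For $L\in X$, let $O_L$ be the set of $g\in G$ for which $gL$ is the graph of a matrix. This set is Zariski open, and it is nonempty by the case $\delta=0$ above. For $g\in O_L$, let $A_L(g)$ be the upper left $(r+1)\times(r+1)$ block of that matrix. This block is symmetric, and its entries are regular functions on $O_L$.

If $\dist(L,L')\leq r$, then $A_L(g)+A_{L'}(g)$ is singular for all $g\in O_L\cap O_{L'}$, by \cref{eq:rank}.

If $\dist(L,L')=\delta>r$, consider the open set
$$O_{L,L'}=\{g\in O_L\cap O_{L'} \st \det(A_L(g)+A_{L'}(g))\neq 0\}.$$
Let $D$ be the diagonal matrix whose first $\delta$ diagonal entries are $1$ and whose other entries are $0$. By transitivity some $g$ sends $(L,L')$ to $(L_0,L_D)$. For this $g$ the matrix $A_L(g)+A_{L'}(g)$ is the identity, so $O_{L,L'}$ is nonempty.

Since $G$ is irreducible, the finitely many nonempty open sets $O_L$ and $O_{L,L'}$ have a common element $g$. Then $(A_L(g))_{L\in X}$ is a symmetric model, and \cref{p:model} applies.

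For the last statement, the graphs of the diagonal matrices with entries in $\{0,1\}$ form an isometric copy of $Q_m$ by \cref{eq:rank}. Now use \cref{e:cross}.
\end{proof}

The {\bf transposition distance} between permutations $\pi,\tau\in S_m$ is the least number of transpositions whose product is $\pi^{-1}\tau$. It equals $m-c(\pi^{-1}\tau)$, where $c$ counts cycles, including fixed points.

\begin{Corollary}[\bf Permutations]\label{c:permutations}
With the transposition distance, $\VR(S_m;r)$ is $2^r$-collapsible. If $m\geq 2r+2$, then its collapsibility number is $2^r$, and the conclusions of \cref{t:ideals} hold for $X=S_m$.
\end{Corollary}

\begin{proof}
Let $\mathbf{1}\in\mathbb{F}_2^{2m}$ be the all-ones vector, and let $E=\mathbf{1}^{\perp}$ with respect to the dot product. The dot product induces a nondegenerate alternating form on the space $E/\mathbb{F}_2\mathbf{1}$, which has dimension $2m-2$.

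For $\pi\in S_m$, the subspace $M_\pi=\{(x,\pi x)\st x\in\mathbb{F}_2^m\}$ has dimension $m$, is orthogonal to itself, and contains $\mathbf{1}$. So $M_\pi/\mathbb{F}_2\mathbf{1}$ is Lagrangian in $E/\mathbb{F}_2\mathbf{1}$. The intersection $M_\pi\cap M_\tau$ is isomorphic to the space of vectors fixed by $\pi^{-1}\tau$, which has dimension $c(\pi^{-1}\tau)$. The distance between the two Lagrangian subspaces is therefore
$$(m-1)-(c(\pi^{-1}\tau)-1)=m-c(\pi^{-1}\tau).$$
So $S_m$ embeds isometrically, and \cref{t:lagrangian} gives a symmetric model.

If $m\geq 2r+2$, then the group generated by $r+1$ disjoint transpositions is an isometric copy of $Q_{r+1}$. The remaining statements follow from \cref{e:cross} and \cref{t:ideals}.
\end{proof}

\subsection{Nerves of Hamming balls}

The {\bf nerve} of a finite family of sets is the complex of its subfamilies which have a common point. Alon, Jin and Sudakov~\cite{AJS} proved that Hamming balls of radius $t$ have Helly number at most $2^{t+1}$. A minimal nonface of a $d$-collapsible complex has at most $d+1$ elements by \cref{l:wegner}, so the next theorem strengthens this result.

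\begin{Theorem}[\bf Nerves of Hamming balls]\label{t:balls}
The nerve of a finite family of Hamming balls of radius $t$ in $\Sigma^n$ is $(2^{t+1}-1)$-collapsible. This bound is attained whenever $|\Sigma|\geq 2$ and $n\geq t+1$.
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the nerve. For each nonempty face $\sigma$ choose a point $y_\sigma$ lying in all of its balls. Apply \cref{l:hamming} at scale $t$ to the finite set consisting of the centers and the points $y_\sigma$. Send a ball $v$ with center $a$ to the nonzero vector $\varphi(v)=\mu(A_a)\in U_{t+1}$.

By \cref{l:det}, a ball $v$ contains $y_\sigma$ if and only if $\varphi(v)$ lies in the hyperplane $\mu(A_{y_\sigma})^{\perp}$. So $\spn{\sigma}$ lies in this hyperplane, and has dimension at most $2^{t+1}-1$. Moreover, every ball $v$ with $\varphi(v)\in\spn{\sigma}$ contains $y_\sigma$. Both conditions of \cref{l:free} hold for $\sigma$, and they hold trivially for the empty face.

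For sharpness, take the balls centered at the points of $\{0,1\}^{t+1}\times\{0\}^{n-t-1}$. Every word differs from one of these centers in all of the first $t+1$ positions, so the balls have no common point. If the ball with center $a$ is omitted, the others contain the center antipodal to $a$. The nerve is thus a sphere of dimension $2^{t+1}-2$, and \cref{l:wegner} gives the lower bound.
\end{proof}

\section{Further questions and remarks}

\begin{Remark}\label{r:skew}
Suppose that $a_1,b_1,\ldots,a_N,b_N\in\Sigma^n$ satisfy $\dist(a_i,b_i)>r$ for all $i$, and $\dist(a_i,b_j)\leq r$ for $i<j$. By \cref{l:det,l:hamming}, the matrix with entries $\det(A_{a_i}+A_{b_j})$ is triangular with nonzero diagonal and has rank at most $2^{r+1}$. Hence $N\leq 2^{r+1}$. This is the skew form of the inequality in~\cite{AJS}, and combined with the method of Lew~\cite{Le} it gives another route to \cref{t:main}(a). We have some recollection of a recent preprint which proves this skew inequality by a characteristic $2$ argument, but we could not confirm the reference. We claim no priority for the inequality, or for the idea of proving it in characteristic $2$.
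\end{Remark}

\begin{Remark}
\Cref{t:main}(a) applies to any metric space whose finite subsets embed isometrically in hypercubes. Examples are $\mathbb{Z}^n$ with the $\ell_1$ metric, median graphs, and Coxeter groups with their standard word metric. Every cycle is supported on finitely many vertices. So the Vietoris-Rips complex of each of these spaces at scale $r$ has no homology in degrees $\geq 2^r$, even when the space is infinite.
\end{Remark}

Our results locate the top homology group of $\VR(Q_n;r)$, but they do not give its rank or the homotopy type of the complex.

\begin{Question}
What is the rank of $\wh_{2^r-1}(\VR(Q_n;r);\mathbb{Z})$ for $r\geq 4$? Every $(r+1)$-dimensional subcube supports a cycle of this degree. When $r$ is even, so does each parity class of an $(r+2)$-dimensional subcube. Do these cycles generate the group?
\end{Question}

\begin{Question}
In other characteristics the terms of \cref{eq:laplace} with $I\neq J$ no longer cancel, and keeping all the minors gives only the bound $\frac12\binom{2r+2}{r+1}$. What is the largest collapsibility number of $\VR(X;r)$ when $X$ is a finite set of Lagrangian subspaces over a field of characteristic different from $2$?
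\end{Question}

\begin{thebibliography}{99}

\bibitem{AA} M.~Adamaszek and H.~Adams, \textit{On Vietoris-Rips complexes of hypercube graphs}, J. Appl. Comput. Topol., \textbf{6}, 177--192 (2022).

\bibitem{AV} H.~Adams and \v{Z}.~Virk, \textit{Lower bounds on the homology of Vietoris-Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc., \textbf{47} (2024).

\bibitem{AJS} N.~Alon, Z.~Jin, and B.~Sudakov, \textit{The Helly number of Hamming balls and related problems}, arXiv:2405.10275 (2024).

\bibitem{BF} M.~Bigdeli and S.~Faridi, \textit{Chordality, $d$-collapsibility, and componentwise linear ideals}, arXiv preprint (2018).

\bibitem{Bj} A.~Bj\"orner, \textit{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge University Press, 226--283 (1992).

\bibitem{Fe} Z.~Feng, \textit{Homotopy types of Vietoris-Rips complexes of hypercube graphs}, arXiv preprint (2023).

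\bibitem{GM} B.~van Geemen and A.~Marrani, \textit{Lagrangian Grassmannians and spinor varieties in characteristic two}, SIGMA, \textbf{15} (2019).

\bibitem{GHIS} M.~G\"o\"os, N.~Harms, V.~Imbach, and D.~Sokolov, \textit{Sign-rank of $k$-Hamming distance is constant}, arXiv preprint (2025).

\bibitem{Ho} M.~Hochster, \textit{Cohen-Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Lecture Notes in Pure and Appl. Math., \textbf{26}, Dekker, 171--223 (1977).

\bibitem{Le} A.~Lew, \textit{Collapsibility of simplicial complexes of hypergraphs}, Electron. J. Combin., \textbf{26}, no.~4 (2019).

\bibitem{MT} J.~Matou\v{s}ek and M.~Tancer, \textit{Dimension gaps between representability and collapsibility}, Discrete Comput. Geom., \textbf{42}, 631--639 (2009).

\bibitem{Se} S.~Selvaraja, \textit{Collapsibility of Vietoris-Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820 (2026).

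\bibitem{Sh} S.~Shukla, \textit{On Vietoris-Rips complexes (with scale 3) of hypercube graphs}, SIAM J. Discrete Math., \textbf{37}, 1472--1495 (2023).

\bibitem{We} G.~Wegner, \textit{$d$-Collapsing and nerves of families of convex sets}, Arch. Math., \textbf{26}, 317--321 (1975).

\end{thebibliography}
\end{document}
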